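\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^{d}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lah}{\alpha_h}
\newcommand{\uah}{\beta_h}
\newcommand{\rr}{\Upsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
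\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}
\allowdisplaybreaks

\title[Optimal regularity of fundamental solutions]{Optimal regularity of fundamental solutions for L{\'e}vy-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the smoothness of the fundamental solution $p(t,x,y)$ of $\partial_t=\LL$ for non-symmetric operators
$$
\LL f(x)=\langle b(x),\nabla f(x)\rangle+\int_{\Rd}\big(f(x+z)-f(x)-\ind_{|z|<1}\langle z,\nabla f(x)\rangle\big)\kappa(x,z)J(z)\,dz\,.
$$
For an operator of order $\alpha$ with coefficients of smoothness $\beta>0$ we prove pointwise estimates of order $\alpha+\beta$ in $x$ and of order $\beta$ in $y$. Variable order and Dini continuous coefficients are allowed. Both exponents are optimal, and the Dini condition cannot be relaxed.
\end{abstract}

\maketitle

\section{Introduction}

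A jump process whose intensity of jumps depends on its position is governed by a L{\'e}vy-type operator $\LL$, and its transition density is the fundamental solution $p(t,x,y)$ of $\partial_t=\LL$. The model case is the jump kernel $\kappa(x,z)|z|^{-d-\alpha}$, where $\alpha\in(0,2)$ and $\kappa$ is comparable to a constant, $\beta$-H{\"o}lder continuous in $x$ and only measurable in $z$. For such kernels, and for kernels of variable order, $p$ was constructed by the parametrix method in \cite{CZ}, \cite{KSV}, \cite{GS}, \cite{S1}, \cite{MS}, among other papers.

The work closest to ours is that of Szczypkowski \cite{S2}. It gives pointwise H{\"o}lder estimates of $p$, $\nabla_xp$ and $\nabla_x^2p$ of any total order smaller than $\alpha+\beta\land\alpha$. In particular, the gradient is estimated only if $\alpha>1/2$. Liu, Song and Xie \cite{LSX} reach smaller $\alpha$ in the model case, under additional symmetry of $\kappa$ in $z$. Chen and Zhang \cite{CZD} admit moduli of continuity which are squares of Dini functions, and their gradient estimate again needs $\alpha>1/2$. In the variable $y$, estimates of order smaller than $\beta\land\alpha$ are given in \cite{GS} and \cite{S1}.

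Under the assumptions of \cite{S2} we replace $\beta\land\alpha$ by $\beta$ and reach the endpoint, in both variables (Theorem~\ref{thm:1}). This is a special case of Theorem~\ref{thm:2}, which covers coefficients of any smoothness from Dini continuity upwards, together with mixed and time derivatives. Theorem~\ref{thm:3} shows that for every admissible L{\'e}vy measure and every $\beta>0$ the resulting moduli of smoothness are optimal, and so is the integral test for the existence of derivatives. Theorem~\ref{thm:4} shows that the Dini condition is needed. We do not discuss lower bounds, time-dependent coefficients as in \cite{CZD}, or the larger drifts of \cite{MS}.

The exponent $\alpha+\beta$ is familiar from the Schauder theory of non-local equations, see \cite{Bass}, \cite{BK}, \cite{Xu}, \cite{LZ}. That theory gives bounds in supremum norms, whereas our bounds carry the off-diagonal decay of the heat kernel. We obtain them without a parametrix, by estimating Littlewood--Paley blocks in norms weighted by the expected bound for $p$. The idea of applying Duhamel's formula to single blocks is taken from \cite{CHZ} and \cite{HWW}, and Besov regularity of densities is studied with Littlewood--Paley theory in \cite{LZ}. For second order operators, the Dini condition is linked to adjoint solutions and Gaussian bounds in \cite{DEK}, and Theorem~\ref{thm:4} is in the spirit of Bauman's example \cite{Bau}.

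\section{The setting and main results}

Fix $d\in\N$ and a non-increasing $\nu\colon[0,\infty)\to[0,\infty]$ with $0<\int_{\Rd}(1\land|x|^2)\nu(|x|)dx<\infty$. Let $J$ be a Borel function with $\gamma_0^{-1}\nu(|z|)\leq J(z)\leq\gamma_0\nu(|z|)$. Put
$$
h(r):=\int_{\Rd}\Big(1\land\frac{|x|^2}{r^2}\Big)\nu(|x|)dx\,,\qquad K(r):=r^{-2}\int_{|x|<r}|x|^2\nu(|x|)dx\,.
$$
We always assume that for some $\lah\in(0,2]$ and $C_h\geq1$,
\begin{equation}\label{e:wlsc}
h(r)\leq C_h\lambda^{\lah}h(\lambda r)\,,\qquad \lambda,r\in(0,1]\,.
\end{equation}
The spatial scale at time $t$ and the bound function are
$$
R_t:=h^{-1}(1/t)\,,\qquad \rr_t(x):=R_t^{-d}\land\frac{tK(|x|)}{|x|^d}\,.
$$
We study the operator
\begin{equation}\label{e:L}
\LL f(x)=\langle b(x),\nabla f(x)\rangle+\int_{\Rd}\big(f(x+z)-f(x)-\ind_{|z|<1}\langle z,\nabla f(x)\rangle\big)\kappa(x,z)J(z)\,dz\,.
\end{equation}
The hypotheses of \cite{S2} involve the following conditions, where $\lambda,r\in(0,1]$ and $x,y\in\Rd$:
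\begin{gather}
h(r)\geq c_h\lambda^{\uah}h(\lambda r)\quad\text{for some } c_h>0 \text{ and } \uah<1\,,\label{e:wusc}\\
\begin{aligned}
\Big|\int_{r\leq|z|<1}z\kappa(x,z)J(z)dz\Big|&\leq\kappa_3rh(r)\,,\\
\Big|\int_{r\leq|z|<1}z\big(\kappa(x,z)-\kappa(y,z)\big)J(z)dz\Big|&\leq\kappa_4|x-y|^{\beta}rh(r)\,.
\end{aligned}\label{e:canc}
\end{gather}

\begin{defn}
Condition (PQ) means that $\kappa$ is Borel, $0<\kappa_0\leq\kappa\leq\kappa_1$, $|\kappa(x,z)-\kappa(y,z)|\leq\kappa_2|x-y|^\beta$ with $\beta\in(0,1)$, and one of the following cases occurs:
\begin{enumerate}
\item[(P1)] $b=0$ and $\lah>1$;
\item[(P2)] $b(x)=\int_{|z|<1}z\kappa(x,z)J(z)dz$ and \eqref{e:wusc} holds;
\item[(P3)] $b=0$, and $J$ and $\kappa$ are even in $z$;
\item[(Q1)] $b=0$, $\lah=1$ and \eqref{e:canc} holds;
\item[(Q2)] $b=0$, $1-\lah<\beta\land\lah$, and \eqref{e:wusc}, \eqref{e:canc} hold.
\end{enumerate}
\end{defn}

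On $C_c^\infty(\Rd)$ the operator \eqref{e:L} then agrees with the operator $\LL^\kappa$ of \cite{S2}. Its heat kernel $p^\kappa$ is the jointly continuous kernel of the Feller semigroup generated by the closure of $(\LL,C_c^\infty(\Rd))$ in $C_0(\Rd)$, see \cite[Theorems~1.1 and~1.3]{GS} and \cite[Theorems~2.1 and~2.3]{S1}. This is the only fact that we use from these papers.

For $\gamma>0$ and $\lambda\in(0,1]$ let $\Lambda_\gamma(\lambda)=\lambda^{\gamma\land1}$ if $\gamma\neq1$, and $\Lambda_1(\lambda)=\lambda\log(e/\lambda)$. Let $\Lambda_\gamma(0)=0$.

\begin{theorem}\label{thm:1}
Assume {\rm(PQ)}. Let $k\in\{0,1,2\}$ satisfy $\gamma:=\lah+\beta-k>0$, and let $T>0$. There is $c$, depending only on $d$, $T$, $h$ and the constants in the assumptions, such that for $t\in(0,T]$ and $x,x',y,y'\in\Rd$,
\begin{align*}
|\nabla_x^kp^\kappa(t,x,y)|&\leq cR_t^{-k}\,\rr_t(y-x)\,,\\
|\nabla_x^kp^\kappa(t,x,y)-\nabla_x^kp^\kappa(t,x',y)|&\leq c\,\Lambda_\gamma\Big(\frac{|x-x'|}{R_t}\land1\Big)R_t^{-k}\big(\rr_t(y-x)+\rr_t(y-x')\big),\\
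|p^\kappa(t,x,y)-p^\kappa(t,x,y')|&\leq c\Big(\frac{|y-y'|}{R_t}\land1\Big)^{\beta}\big(\rr_t(y-x)+\rr_t(y'-x)\big).
\end{align*}
\end{theorem}

For the general result we treat $b$ and $\kappa$ as one coefficient. Given a pair $\fa=(b,\fK)$ of a vector and a bounded real Borel function, let
$$
b_r:=b+\int_{\Rd}z(\ind_{|z|<r}-\ind_{|z|<1})\fK(z)J(z)dz\,,\qquad
\|\fa\|:=\sup_z|\fK(z)|+\sup_{0<r\leq1}\frac{|b_r|}{rh(r)}\,.
$$
The pairs of finite norm form a Banach space $E$. We write $\delta_vf(x)=f(x+v)-f(x)$, and $\delta_v^m$ for the $m$-th power of $\delta_v$.

\begin{defn}
Condition (D) means that $a(x):=(b(x),\kappa(x,\cdot))$ is a continuous map from $\Rd$ to $E$, and that for some $\ell\in\N$,
$$
\kappa(x,z)\geq\kappa_0>0\,,\qquad\|a(x)\|\leq\kappa_1\,,\qquad\|\delta_v^\ell a(x)\|\leq\omega(|v|)\,,
$$
where $\omega\colon(0,\infty)\to(0,\infty)$ is non-decreasing, $\omega(2r)\leq C_\omega\omega(r)$ and $\int_0^1\omega(r)r^{-1}dr<\infty$. We write $\sigma=(d,\gamma_0,\lah,C_h,h,\kappa_0,\kappa_1,\ell,\omega)$.
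\end{defn}

We shall see that (PQ) implies (D) with $\ell=1$ and $\omega(r)=cr^\beta$. Taking $\ell>\beta$ allows every $\beta>0$. For a positive function $\Gamma$ and $k,m\in\N_0$ define (with $0^0=1$)
$$
\Phi^{\Gamma}_{k,m}(R,v):=R^{-k}\Big(\frac{|v|}{R}\Big)^m+\int_0^R\Big(1\land\frac{|v|}{r}\Big)^m\frac{\Gamma(r)}{r^{k+1}}\,dr\,.
$$

\begin{theorem}\label{thm:2}
Assume {\rm(D)}. The closure of $(\LL,C_c^\infty(\Rd))$ in $C_0(\Rd)$, still denoted by $\LL$, generates a Feller semigroup with a jointly continuous kernel $p(t,x,y)$, and $\partial_tp=\LL_xp$. Let $T>0$ and $n,m,m',k,k'\in\N_0$, and suppose that
\begin{equation}\label{e:test}
\int_0^1\frac{\omega(r)}{h(r)}\frac{dr}{r^{k+1}}<\infty\,,\qquad\int_0^1\omega(r)\frac{dr}{r^{k'+1}}<\infty\,.
\end{equation}
Then $\nabla_x^k\nabla_y^{k'}\partial_t^np$ exists and is continuous, and for $t\in(0,T]$, $x,y\in\Rd$ and $|v|,|v'|\leq R_t$,
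$$
\big|\delta_v^m\delta_{v'}^{m'}\nabla_x^k\nabla_y^{k'}\partial_t^np(t,x,y)\big|\leq c\,t^{-n}\,\Phi^{\omega/(th)}_{k,m}(R_t,v)\,\Phi^{\omega}_{k',m'}(R_t,v')\,\rr_t(y-x)\,.
$$
Here $\delta_v$ acts on $x$, $\delta_{v'}$ acts on $y$, and $c=c(\sigma,T,n,m,m',k,k')$.
\end{theorem}

Both factors $\Phi_{0,0}$ are bounded, so the theorem includes the estimate $p\leq c\rr_t$. If $\omega(r)=cr^\beta$ and $m>2+\beta$, then, since $h$ decreases and $r^2h(r)$ is non-decreasing, we get for $|v|\leq R_t$,
\begin{align}
|\delta_v^m\partial_t^np(t,\cdot,y)(x)|&\leq ct^{-n}\Big(\frac{|v|^m}{R_t^m}+\frac{|v|^\beta}{th(|v|)}\Big)\rr_t(y-x)\,,\label{e:modx}\\
|\delta_v^m\partial_t^np(t,x,\cdot)(y)|&\leq ct^{-n}\Big(\frac{|v|^m}{R_t^m}+|v|^\beta\Big)\rr_t(y-x)\,.\nonumber
\end{align}
Neither these moduli nor the tests \eqref{e:test} can be improved, whatever $\nu$ and $\beta$ are.

\begin{theorem}\label{thm:3}
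Let $J(z)=\nu(|z|)$, $b=0$ and $\beta>0$. There is a coefficient $\kappa$, independent of $z$, which satisfies {\rm(D)} with $\omega(r)=cr^\beta$, satisfies {\rm(P3)} if $\beta<1$, and has the following property. Let $(t,x,y)$ belong to the non-empty open set $\{\partial_tp\neq0\}$. Let either
\begin{itemize}
\item $u=p(t,\cdot,y)$, $\Gamma(r)=r^\beta/h(r)$, and $U$ be a ball centred at $x$, or
\item $u=p(t,x,\cdot)$, $\Gamma(r)=r^\beta$, and $U$ be a ball centred at $y$.
\end{itemize}
Then
\begin{enumerate}
\item[\rm(a)] $\limsup_{v\to0}\,\sup_U|\delta_v^mu|/\Gamma(|v|)>0$ for every $m\in\N$;
\item[\rm(b)] if $k\in\N$ and $\int_0^1\Gamma(r)r^{-k-1}dr=\infty$, then $u\notin W^{k,\infty}(U)$.
\end{enumerate}
\end{theorem}

In the model case, therefore, the gradient estimate holds for all $\beta$-H{\"o}lder coefficients satisfying (PQ) if and only if $\alpha+\beta>1$. Also, the logarithm in $\Lambda_1$ cannot be dropped. Finally, without the Dini condition even the upper bound is not controlled by $\sigma$.

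\begin{theorem}\label{thm:4}
Let $J(z)=\nu(|z|)=|z|^{-d-\alpha}$, $\alpha\in(0,2)$. Suppose that $\omega>0$ is non-decreasing, $\omega(r)/r$ is non-increasing and $\int_0^1\omega(r)r^{-1}dr=\infty$. There are coefficients $\kappa^{(M)}$, $M\in\N$, each satisfying {\rm(P3)}, such that $1/2\leq\kappa^{(M)}\leq3/2$, $|\kappa^{(M)}(x,z)-\kappa^{(M)}(x',z)|\leq\omega(|x-x'|)$, and for every $t>0$,
$$
\lim_{M\to\infty}\ \sup_{x\in\Rd}\frac{p^{\kappa^{(M)}}(t,x,0)}{\rr_t(x)}=\infty\,.
$$
\end{theorem}

In Sections~\ref{sec:pre}--\ref{sec:III} \textbf{condition (D) is in force}. We fix $T>0$ and put $R_*=R_T\lor1$. Constants depend only on $\sigma$, $T$ and on integers or Schwartz functions fixed in a given statement, unless more is indicated.

\section{Preliminaries}\label{sec:pre}

The function $h$ is continuous and strictly decreasing, $r^2h(r)$ and $r^2K(r)$ are non-decreasing, and $h(r)=2\int_r^\infty K(s)s^{-1}ds$. Hence \eqref{e:wlsc} holds for all $r\leq R_*$ with the constant $C_hR_*^2$. It follows that
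\begin{equation}\label{e:Kh}
h(r)\leq cK(r)\quad(r\leq R_*)\,,\qquad\qquad R_t\leq c(\lambda)R_{t/\lambda}\quad(t\leq T,\ \lambda\geq1)\,.
\end{equation}
Indeed, the second inequality is immediate, and for a small fixed $\lambda$ we have $h(r)\leq h(\lambda r)-h(r)\leq\lambda^{-2}K(r)$. We index the bound function by its spatial scale:
$$
G_r(x):=r^{-d}\land\frac{K(|x|)}{h(r)|x|^d}\,,\qquad\text{so that}\quad\rr_t=G_{R_t}\,.
$$
Properties of the following kind are collected in \cite[Section~5]{GS}. We include a short proof.

\begin{lemma}\label{lem:G}
Let $0<r\leq\rho\leq R_*$ and $\lambda\geq1$. Then
\begin{enumerate}
\item[\rm(a)] $h(r)G_r(x)=h(\rho)G_\rho(x)\geq c^{-1}\nu(|x|)$ for $|x|\geq\rho$;
\item[\rm(b)] $\int G_r\leq c$ and $G_r*G_\rho\leq cG_\rho$;
\item[\rm(c)] $r^{-d}(1+|x|/r)^{-d-2}\leq cG_r(x)$;
\item[\rm(d)] $G_r(x+v)\leq c(\lambda)G_r(x)$ for $|v|\leq\lambda r$, and $\lambda^{-d}G_r\leq G_{\lambda r}\leq\lambda^2G_r$.
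\end{enumerate}
\end{lemma}
\pf
The function $s^{-d}K(s)=\int_{|z|<1}|z|^2\nu(s|z|)dz$ is non-increasing and at least $c^{-1}\nu(s)$. Since $K\leq h$, for $|x|\geq r$ the minimum defining $G_r$ equals its second term. This gives (a) and $\int G_r\leq c$. Further, $G_r$ is radially non-increasing and $G_r(x/2)\leq2^{d+2}G_r(x)$. Thus $G_r*G_\rho\leq c\rho^{-d}$ and
$$
G_r*G_\rho(x)\leq c\big(G_r(x/2)+G_\rho(x/2)\big)\leq\frac{cK(|x|)}{h(\rho)|x|^d}\,,
$$
which proves (b). For $|x|\geq r$ part (c) follows from $|x|^2K(|x|)\geq r^2K(r)$ and \eqref{e:Kh}, and for $|x|<r$ from monotonicity. For the shift in (d) use $|x+v|\geq|x|/2$ if $|x|\geq2\lambda r$, and (c) otherwise. The last claim holds because $h(\lambda r)\leq h(r)\leq\lambda^2h(\lambda r)$.
\qed

For $\fa\in E$ let $\LL^{\fa}$ be the operator \eqref{e:L} with the constant coefficient $\fa$. For a bounded continuous $a'\colon\Rd\to E$ put $\LL^{a'}f(x)=\LL^{a'(x)}f(x)$. This expression is linear in $a'$, and $\LL=\LL^a$. For a Schwartz function $\chi$ we write $\chi_r=r^{-d}\chi(\cdot/r)$.

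\begin{lemma}\label{lem:Lchi}
For a Schwartz function $\chi$, $\fa\in E$ and $r\leq R_*$,
$$
|\chi_r|\leq cG_r\,,\qquad|\LL^{\fa}\chi_r|\leq c\|\fa\|h(r)G_r\,.
$$
\end{lemma}
\pf
The first bound follows from Lemma~\ref{lem:G}(c). In $\LL^{\fa}$ we may replace $b$ and $\ind_{|z|<1}$ by $b_r$ and $\ind_{|z|<r}$, and $|b_r|\leq c\|\fa\|rh(r)$ for $r\leq R_*$. By Taylor's formula and Lemma~\ref{lem:G}(a),
$$
|\LL^{\fa}f(x)|\leq c\|\fa\|h(r)\Big(|f(x)|+r|\nabla f(x)|+r^2\sup_{B(x,r)}|\nabla^2f|+G_r*|f|(x)\Big).
$$
Take $f=\chi_r$ and apply Lemma~\ref{lem:G}(b)--(d).
\qed

By the spectrum of a function we mean the support of its Fourier transform. Fix a real radial Schwartz function $\varphi$ with $\widehat\varphi(\xi)=1$ for $|\xi|\leq1$ and $\widehat\varphi(\xi)=0$ for $|\xi|\geq2$. Then $\psi:=\varphi-\varphi_2$ has spectrum in $\{1/2\leq|\xi|\leq2\}$. From now on $\chi:=(\varphi_4)^2$. This function is non-negative, analytic and has spectrum in $\{|\xi|\leq1\}$. By Lemma~\ref{lem:G},
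\begin{equation}\label{e:chi}
\chi_r*\varphi_r=\chi_r\,,\qquad c^{-1}G_r\leq\chi_r*G_r\leq cG_r\,,\qquad r\leq R_*\,.
\end{equation}

\begin{lemma}\label{lem:frozen}
Let $\fa=(b,\fK)$ satisfy $\fK\geq\kappa_0$ and $\|\fa\|\leq\kappa_1$, and let $T^{\fa}_s$ be the convolution semigroup generated by $\LL^{\fa}$. There are constants $r_*,c_0,c>0$ such that
$$
|T_s^{\fa}\psi_r|\leq ce^{-c_0sh(r)}G_r\,,\qquad s\geq0,\ r\leq r_*\,.
$$
\end{lemma}
\pf
Let $\lambda\geq1$ and $\rho=\lambda r\leq1$. Write $T^{\fa}_s=T_s''T_s'$, where $T''$ is the compound Poisson semigroup of the jumps with $|z|\geq\rho$, and $T'_s$ has the multiplier $e^{-s\Psi_1}$,
$$
\Psi_1(\xi)=-i\langle b_\rho,\xi\rangle+\int_{|z|<\rho}\big(1-e^{i\langle\xi,z\rangle}+i\langle\xi,z\rangle\big)\fK(z)J(z)dz\,.
$$
Let $1/2\leq|\xi|\leq2$. Keeping only $|z|<r$ and using \eqref{e:Kh}, we get
\begin{equation}\label{e:re}
\operatorname{Re}\Psi_1(\xi/r)\geq c^{-1}K(r)\geq3c_0h(r)\,,
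\end{equation}
with $c_0$ independent of $\lambda$. The derivatives of $\xi\mapsto\Psi_1(\xi/r)$ of orders $1,\dots,d+2$ are bounded by $c(\lambda)h(r)$. Hence the derivatives of $\widehat\psi(\xi)e^{-s\Psi_1(\xi/r)}$ up to order $d+2$ are bounded by $c(\lambda)e^{-2c_0sh(r)}$. Fourier inversion and Lemma~\ref{lem:G}(c),(d) give
$$
|T'_s\psi_r|\leq c(\lambda)e^{-2c_0sh(r)}G_\rho\,.
$$
By Lemma~\ref{lem:G}(a),(b), $\int_{|z|\geq\rho}G_\rho(x+z)\fK(z)J(z)dz\leq c_1h(\rho)G_\rho(x)$, with $c_1$ independent of $\lambda$. Summing the exponential series, we get $T''_sG_\rho\leq e^{c_1sh(\rho)}G_\rho$. Fix $\lambda$ with $c_1C_h\lambda^{-\lah}\leq c_0$, so that $c_1h(\rho)\leq c_0h(r)$, and put $r_*=1/\lambda$.
\qed

We now set up the weighted decomposition. Given $R\in(0,R_*]$ and $j\in\N_0$ let
$$
r_j=2^{-j}R\,,\qquad h_j=h(r_j)\,,\qquad\omega_j=\omega(r_j)\,,\qquad\theta_j=h_0/h_j\,.
$$
Then $h_j\leq h_{j+1}\leq4h_j$ and $4^{-j}\leq\theta_j\leq c2^{-j\lah}$. By the Dini condition, $\sum_{l\geq j}\omega_l\to0$ as $j\to\infty$, uniformly in $R$. For a bounded function or a finite measure $f$ put
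$$
S_jf=\varphi_{r_j}*f\,,\qquad\Delta_0=S_0\,,\qquad\Delta_jf=(S_j-S_{j-1})f=\psi_{r_j}*f\,,\qquad\tD_j=\sum_{|l-j|\leq2}\Delta_l\,.
$$
Note that $\Delta_j=S_{j+1}\Delta_j=\tD_j\Delta_j$. We fix $j_*\geq3$ with $2^{-j_*}R_*\leq r_*$.

A \emph{weight} is either $w\equiv1$ or $w=G_R(\cdot-y)+\zeta$, where $y\in\Rd$ and $\zeta\geq0$. Every weight satisfies $G_r*w\leq cw$ for $r\leq R$. Let
$$
\|f\|_w=\sup|f|/w\,,\qquad[f]_w=\sum_{j\geq0}h_j\|\Delta_jf\|_w\,.
$$
For $w\equiv1$ we write $\|f\|_\infty$ and $[f]$. Since $\LL^{\fa}\Delta_jf=(\LL^{\fa}\varphi_{r_{j+1}})*\Delta_jf$, Lemma~\ref{lem:Lchi} yields
\begin{equation}\label{e:bern}
\|\Delta_jf\|_w\leq c\|f\|_w\,,\qquad\|\LL^{\fa}\Delta_jf\|_w\leq c\|\fa\|h_j\|\Delta_jf\|_w\,.
\end{equation}

Let $\DD$ be the Banach space of $f\in C_0(\Rd)$ with $[f]<\infty$. Different $R$ give equivalent norms, because a block of one decomposition meets boundedly many blocks of another. We have $S_jf\to f$ in $\DD$ and $[f]\leq c(R)\|f\|_{C_b^3}$. Hence $\DD$ contains the space $C_0^\infty$ of functions with all derivatives in $C_0$, and $C_c^\infty$ is dense in $\DD$. By \eqref{e:bern}, $\LL^{a'}$ extends to a bounded operator from $\DD$ to $C_0$, and
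\begin{equation}\label{e:ext}
\LL^{a'}f=\sum_j\LL^{a'}\Delta_jf\,,\qquad\|\LL^{a'}f\|_w\leq c\sup_x\|a'(x)\|\,[f]_w\,.
\end{equation}

The regularity of the coefficient enters only through the next lemma. No rate is needed in part (b), and this is why the restriction of $\beta$ by $\lah$ disappears.

\begin{lemma}\label{lem:aj}
There are continuous maps $a_j\colon\Rd\to E$, and numbers $\eps_j\to0$ depending only on $\sigma$ and $T$, such that for all $x\in\Rd$ and all weights $w$,
\begin{enumerate}
\item[\rm(a)] $\|a(x)-a_j(x)\|\leq c\,\omega_j$;
\item[\rm(b)] $\int_{\Rd}G_{r_j}(x-x')\|a_j(x')-a(x)\|w(x')dx'\leq\eps_jw(x)$;
\item[\rm(c)] for $j\geq3$, $\fa\in E$ and $f\in\DD$,
$$
\Delta_j\LL^{a_j-\fa}f=\Delta_j\LL^{a_j-\fa}\tD_jf\,,\qquad\LL^{a_j-\fa}\Delta_jf=\tD_j\LL^{a_j-\fa}\Delta_jf\,.
$$
\end{enumerate}
\end{lemma}
\pf
We use the classical Jackson approximation
\begin{equation}\label{e:V}
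V_r^mf(x):=f(x)-(-1)^m\int_{\Rd}\delta_v^mf(x)\varphi_r(v)dv=\sum_{i=1}^m(-1)^{i+1}\binom mi\varphi_{ir}*f(x)\,,
\end{equation}
whose spectrum lies in $\{|\xi|\leq2/r\}$. By the doubling of $\omega$,
$$
\|a(x)-V_r^\ell a(x)\|\leq\int_{\Rd}\omega(r|v|)|\varphi(v)|dv\leq c\,\omega(r)\,.
$$
Thus $a_j:=V^\ell_{16r_j}a$ satisfies (a). Since $V_r^\ell a$ is Lipschitz with constant $c/r$, we also get $\|a(x)-a(x')\|\leq\omega^*(|x-x'|)$, where $\omega^*(s)=c(\omega(\sqrt s)+\sqrt s)$.

Let $i=\lfloor j/2\rfloor$ and split the integral in (b) at $|x-x'|=r_i$. In the outer part $G_{r_j}=(h_i/h_j)G_{r_i}$, by Lemma~\ref{lem:G}(a). So the integral is at most
$$
c\big(\omega(2^{-j}R_*)+\omega^*(2^{-i}R_*)+2^{-j\lah/2}\big)w(x)\,.
$$

Finally, $\LL^{a_j-\fa}\Delta_lf$ is a superposition of products of two bounded functions. One has spectrum in $\{|\xi|\leq1/(8r_j)\}$, and the other in the support of the multiplier of $\Delta_l$. If $|l-j|\geq3$, the spectrum of the product misses $\{1/2\leq r_j|\xi|\leq2\}$. If $l=j$, it lies in $\{3/8\leq r_j|\xi|\leq17/8\}$, and the multiplier of $\tD_j$ equals $1$ on $\{1/4\leq r_j|\xi|\leq4\}$. This proves (c).
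\qed

For $N\in\N$ and a non-negative sequence $(X_j)$ we write
$$
q_j:=2^{-jN}+\omega_j\,,\qquad X_j^*:=\max_{|l-j|\leq2}X_l\,.
$$

\begin{lemma}\label{lem:seq}
There is $\eps_*=\eps_*(N,d,C_\omega)\in(0,1/20]$ with the following property. If $0\leq X_j\leq B2^{jd}$ for all $j$, and
$$
X_j\leq Bq_j+\eps_*X_j^*+C\omega_j\sum_{l\leq j}X_l\,,\qquad j\geq j_0\,,
$$
then $X_j\leq c(C,j_0)Bq_j$ for all $j$.
\end{lemma}
\pf
For $\zeta>0$ let $Y_j=q_j+\zeta2^{jd}$ and $M=\sup_jX_j/Y_j<\infty$. Choose $\eps_*$, independent of $\zeta$, so that $\eps_*Y_j^*\leq Y_j/4$. Increase $j_0$ so that $C\sum_{l\geq j_0}q_l\leq1/8$. For $j\geq j_0$,
$$
C\omega_j\sum_{l=j_0}^jX_l\leq MC\omega_j\Big(\sum_{l\geq j_0}q_l+2\zeta2^{jd}\Big)\leq MY_j/4\,.
$$
The terms with $l<j_0$ contribute at most $cBq_j$, and $X_j\leq cBq_j$ for $j<j_0$. Hence $M\leq cB+M/2$. Now let $\zeta\to0$.
\qed

\section{Regularity - part I}

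In this section we treat the backward equation. Let $I=[s_0,s_1]$. For functions on $I\times\Rd$ the norm $\|\cdot\|_w$, also inside $[\cdot]_w$, includes the supremum over $I$. We use the Banach spaces
\begin{align*}
\YY&=\Big\{f\in C(I;C_0)\colon\ \|f\|_{\YY}:=\sum_j\|\Delta_jf\|_\infty<\infty\Big\},\\
\XX&=\big\{u\in C^1(I;C_0)\colon\ \|u\|_{\XX}:=[u]+\|\partial_su\|_{\YY}<\infty\big\}.
\end{align*}
Like $\DD$, they do not depend on $R$.

\begin{lemma}\label{lem:back}
Let $u\in\XX$, $u(s_0)=0$ and $f=\partial_su-\LL u$. For every weight $w$ and $j\geq j_*$,
$$
h_j\|\Delta_ju\|_w\leq c\|\tD_jf\|_w+c\,\eps_j\max_{|l-j|\leq2}h_l\|\Delta_lu\|_w+c\,\omega_j[u]_w\,.
$$
\end{lemma}
\pf
Fix $x$ and let $\fa=a(x)$ and $F_s=T_s^{\fa}\psi_{r_j}$. We have $(\partial_s-\LL^{\fa})\Delta_ju=\Delta_j(f+\LL^{a-\fa}u)$. By Duhamel's formula and Lemma~\ref{lem:aj}(c),
$$
\Delta_ju(s,x)=\int_{s_0}^sF_{s-\tau}*\Big(\tD_jf(\tau)+\LL^{a_j-\fa}\tD_ju(\tau)+\LL^{a-a_j}u(\tau)\Big)(x)\,d\tau\,.
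$$
Lemma~\ref{lem:frozen} gives $\int_0^\infty|F_s|ds\leq ch_j^{-1}G_{r_j}$. For the first term we use $G_{r_j}*w\leq cw$. For the second we use \eqref{e:bern} and Lemma~\ref{lem:aj}(b), and for the third \eqref{e:ext} and Lemma~\ref{lem:aj}(a).
\qed

\begin{proposition}\label{prop:semi}
The closure of $(\LL,C_c^\infty)$ generates a Feller semigroup $(P_s)$. Its domain contains $\DD$, and for $g\in\DD$ the function $s\mapsto P_sg$ belongs to $\XX$ on every compact interval.
\end{proposition}
\pf
Take $R=1$ and $I=[0,s_1]$. By Lemma~\ref{lem:aj}(a),(c), \eqref{e:bern} and \eqref{e:ext},
$$
\|\Delta_j\LL u\|_\infty\leq c\max_{|l-j|\leq2}h_l\|\Delta_lu\|_\infty+c\,\omega_j[u]\,,\qquad j\geq3\,.
$$
Hence $\|\LL u\|_{\YY}\leq c[u]$, and $\partial_s-\LL\colon\XX\to\YY$ is bounded. For $u\in\XX$ and $f=\partial_su-\LL u$ we have
\begin{equation}\label{e:max}
\sup_xu(s,x)\leq\sup_xu(0,x)+s\|f\|_\infty\,.
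\end{equation}
Indeed, for $u\in C^1(I;C_0^2)$ this follows from the positive maximum principle, and in general $S_ju\to u$ in $\XX$.

Let $u(0)=0$. We sum the inequality of Lemma~\ref{lem:back}, with $w\equiv1$, over $j\geq j_0$. For large $j_0$ the last two terms add up to at most $[u]/2$. Thus $[u]\leq c\|f\|_{\YY}+c\|u\|_\infty$, and by \eqref{e:max},
$$
\|u\|_{\XX}\leq c(s_1)\|\partial_su-\LL u\|_{\YY}\,.
$$
This holds uniformly for the coefficients $\lambda a+(1-\lambda)a(0)$, $\lambda\in[0,1]$, since they satisfy (D) with the same $\sigma$.

For $\lambda=0$ and $f\in\YY$ put $u(s)=\int_0^sT^{a(0)}_{s-\tau}f(\tau)d\tau$. Then $h_j\|\Delta_ju\|_\infty\leq c\|\tD_jf\|_\infty$ for $j\geq j_*$ by Lemma~\ref{lem:frozen}, and $\partial_s\Delta_ju=\LL^{a(0)}\Delta_ju+\Delta_jf$. So $u\in\XX$ and $u$ solves the equation. By the method of continuity \cite[Theorem~5.2]{GT}, $\partial_s-\LL$ maps $\{u\in\XX\colon u(0)=0\}$ onto $\YY$.

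For $g\in\DD$ we solve the equation with $f=\LL g$ and add $g$. This gives a solution $P_sg$ of $\partial_su=\LL u$, $u(0)=g$, in $\XX$. By \eqref{e:max} it is unique, and $P_s$ extends to a strongly continuous positive contraction semigroup on $C_0$. The space $\DD$ is dense, invariant and contained in the domain, so it is a core \cite[Proposition~1.3.3]{EK}. Since $C_c^\infty$ is dense in $\DD$, it is a core too.
\qed

In the rest of this section and in the next one, $t\in(0,T]$, $R=R_t$ and $I=[t/2,t]$. Thus $h_0=1/t$. Given $N$, we fix an integer $n$ with $n\lah\geq N+d+2$ and put $\eta(s)=(2s-t)/t$. For a family of functions or measures $U(s)$ let
\begin{equation}\label{e:cut}
u=\eta^nU\,,\qquad f=(\eta^n)'U=2nh_0\eta^{n-1}U\,.
\end{equation}
For every $\eps>0$ we have $\theta_j\eta^{n-1}\leq\eps\eta^n+\eps^{1-n}\theta_j^n$. Therefore
\begin{equation}\label{e:interp}
h_j^{-1}\|\Delta_lf\|_w\leq2n\big(\eps\|\Delta_lu\|_w+\eps^{1-n}\theta_j^n\|\Delta_lU\|_w\big)\,.
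\end{equation}

\begin{proposition}\label{prop:x}
Let $N\in\N$, $g\in\DD$ and $y\in\Rd$. If $|P_sg|\leq G_R(\cdot-y)$ for $s\in I$, then
$$
|\Delta_jP_tg|\leq c\,\theta_jq_j\,G_R(\cdot-y)\,,\qquad j\geq0\,.
$$
\end{proposition}
\pf
Take $U(s)=P_sg$ in \eqref{e:cut}, and $w=G_R(\cdot-y)+\zeta$ with $\zeta>0$. Put $X_j=\theta_j^{-1}\|\Delta_ju\|_w$. Then $\sum_jX_j=[u]_w/h_0<\infty$, because $w\geq\zeta$. Also $\|\Delta_jU\|_w\leq c$, so $X_j\leq c4^j$. We apply Lemma~\ref{lem:back} and \eqref{e:interp} with a small $\eps$, and note that $\theta_j^{n-1}\leq c2^{-jN}$. For $j_0$ large enough and independent of $\zeta$ we obtain
$$
X_j\leq c2^{-jN}+\eps_*X_j^*+C\omega_j\sum_{l\geq0}X_l\,,\qquad j\geq j_0\,,
$$
and $C\sum_{j\geq j_0}\omega_j\leq1/4$. Summation gives $\sum_jX_j\leq c+\frac12\sum_jX_j$, so $\sum_jX_j\leq c$. Hence $X_j\leq cq_j+\eps_*X_j^*$ for $j\geq j_0$, and $X_j\leq cq_j$ by Lemma~\ref{lem:seq}. It remains to take $s=t$ and let $\zeta\to0$.
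\qed

\section{Regularity - part II}

We turn to the forward equation. Let $P_s(x,dy)$ be the sub-probability kernel of $P_s$. We first bound it after averaging at the scale $R=R_t$.

\begin{lemma}\label{lem:lyap}
For $s\in[0,t]$ and $x,y\in\Rd$,
$$
\int_{\Rd}G_R(x'-y)P_s(x,dx')\leq cG_R(x-y)\,.
$$
\end{lemma}
\pf
The function $W=(\chi_R*G_R)(\cdot-y)$ belongs to $C_0^\infty$ and is comparable to $G_R(\cdot-y)$, by \eqref{e:chi}. Lemmas~\ref{lem:Lchi} and~\ref{lem:G}(b) give $|\LL W|\leq ct^{-1}W$. Thus $\partial_sP_sW=P_s\LL W\leq ct^{-1}P_sW$, and so $P_sW\leq e^cW$.
\qed

\begin{proposition}\label{prop:y}
The measure $P_t(x,\cdot)$ has a continuous density $p(t,x,\cdot)\leq cG_R(\cdot-x)$. For every $N\in\N$,
$$
|\Delta_jp(t,x,\cdot)|\leq c\,q_j\,G_R(\cdot-x)\,,\qquad j\geq0\,.
$$
\end{proposition}
\pf
Take $U(s)=P_s(x,\cdot)$ in \eqref{e:cut}, $w=G_R(\cdot-x)$ and $X_j=\|\Delta_ju\|_w$. By Lemma~\ref{lem:G}(c), $|\varphi_{r_j}|\leq c2^{jd}G_R$. Hence, by Lemma~\ref{lem:lyap},
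\begin{equation}\label{e:crude}
X_j\leq\|\Delta_jU\|_w\leq c2^{jd}\,.
\end{equation}
Since $u(\tau)$ is a non-negative measure, \eqref{e:chi} gives
\begin{equation}\label{e:pos}
G_{r_j}*u(\tau)\leq c\,G_{r_j}*\chi_{r_j}*u(\tau)=c\,G_{r_j}*\chi_{r_j}*S_ju(\tau)\leq c\,w\sum_{l\leq j}X_l\,.
\end{equation}

Fix $j\geq j_*$, $s\in I$ and $y\in\Rd$. Let $\fa=a(y)$, and for $\tau\in[t/2,s]$ put
$$
g_\tau=(T^{\fa}_{s-\tau}\psi_{r_j})(\cdot-y)\,,\qquad e_\tau=e^{-c_0(s-\tau)h_j}\,.
$$
The map $\tau\mapsto g_\tau$ is continuously differentiable with values in $C_0^3$, and $\partial_\tau g_\tau=-\LL^{\fa}g_\tau$. Differentiating $\eta(\tau)^nP_\tau g_\tau(x)$, we get
\begin{equation}\label{e:dual}
\Delta_ju(s,y)=\int_{t/2}^s\Big(\langle f(\tau),g_\tau\rangle+\langle u(\tau),\LL^{a_j-\fa}g_\tau\rangle+\langle u(\tau),\LL^{a-a_j}g_\tau\rangle\Big)d\tau\,,
\end{equation}
where the brackets denote integration over $\Rd$. Since $\psi_{r_j}=\Delta_j\varphi_{r_{j+1}}$, we have $g_\tau\in\Delta_j\DD$ and $g_\tau=\varphi_{r_{j+1}}*g_\tau$. By Lemmas~\ref{lem:frozen} and~\ref{lem:Lchi}, for every $\fa'\in E$,
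$$
|g_\tau|\leq ce_\tau G_{r_j}(\cdot-y)\,,\qquad|\LL^{\fa'}g_\tau|\leq c\|\fa'\|h_je_\tau G_{r_j}(\cdot-y)\,.
$$
The kernel of $\tD_j$ is even. So, by Lemma~\ref{lem:aj}(c), we may replace $f$ by $\tD_jf$ in the first bracket of \eqref{e:dual}, and $u$ by $\tD_ju$ in the second. Using Lemma~\ref{lem:aj}(a),(b) and \eqref{e:pos}, we bound the three brackets by
$$
ce_\tau\|\tD_jf\|_w\,w(y)\,,\qquad ch_je_\tau\eps_jX_j^*\,w(y)\,,\qquad ch_je_\tau\omega_j\sum_{l\leq j}X_l\,w(y)\,.
$$
We integrate in $\tau$ and apply \eqref{e:interp} and \eqref{e:crude}, noting that $\theta_j^n2^{jd}\leq c2^{-jN}$. For $j_0$ large enough this gives
$$
X_j\leq c2^{-jN}+\eps_*X_j^*+C\omega_j\sum_{l\leq j}X_l\,,\qquad j\geq j_0\,.
$$
By Lemma~\ref{lem:seq}, $X_j\leq cq_j$. As $\sum_jq_j\leq c$, the functions $S_jU(t)$ converge uniformly to a continuous function bounded by $cw$. They also converge weakly to $U(t)$, so the limit is its density.
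\qed

\section{Regularity - part III}\label{sec:III}

We now combine the two estimates.

\begin{proposition}\label{prop:p}
Let $N\in\N$, $t\in(0,T]$, $R=R_t$ and $y\in\Rd$. Then $p(t,\cdot,y)\in\DD$ and
$$
|\Delta_jp(t,\cdot,y)|\leq c\,\theta_jq_j\,G_R(\cdot-y)\,,\qquad j\geq0\,.
$$
Moreover, $p(t+s,\cdot,y)=P_sp(t,\cdot,y)$ for $s\geq0$, $\partial_tp=\LL_xp$, and $|\partial_tp(t,x,y)|\leq ct^{-1}\rr_t(y-x)$.
\end{proposition}
\pf
Let $g_i\in C_c^\infty(B(y,R))$ be probability densities whose supports shrink to $y$. By Proposition~\ref{prop:y}, \eqref{e:Kh} and Lemma~\ref{lem:G}(d), we have $P_sg_i\leq cG_R(\cdot-y)$ for $s\in[t/2,t]$. Also $P_tg_i\to p(t,\cdot,y)$ pointwise and boundedly. Hence the bound of Proposition~\ref{prop:x} passes to the limit. By dominated convergence, so does the identity $P_tg_i=\sum_j\Delta_jP_tg_i$. Thus $p(t,\cdot,y)\in C_0$, and for $w=G_R(\cdot-y)$,
$$
[p(t,\cdot,y)]_w\leq ch_0\sum_jq_j\leq c/t\,.
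$$
Passing to the limit in $P_{t+s}g_i=P_sP_tg_i$ gives the semigroup identity. The remaining claims follow from Proposition~\ref{prop:semi} and \eqref{e:ext}.
\qed

\noindent{\it Proof of Theorem~\ref{thm:2}.}
Write $\circ$ for the composition of kernels. In $p(t_0+\dots+t_{n+1})=p(t_0)\circ\dots\circ p(t_{n+1})$ we differentiate once in each of $t_1,\dots,t_n$. This is justified by Proposition~\ref{prop:p}, and gives
$$
\partial_t^np(t)=p(\tau)\circ\big(\partial_tp(\tau)\big)^{\circ n}\circ p(\tau)\,,\qquad\tau=t/(n+2)\,.
$$
Take $R=R_\tau$, which is comparable to $R_t$ by \eqref{e:Kh}, and $N=k+m+k'+m'+1$. Expand the first factor into blocks in $x$, and the last into blocks in $y$. By Propositions~\ref{prop:p} and~\ref{prop:y} and Lemma~\ref{lem:G}(b),
$$
\partial_t^np(t,x,y)=\sum_{j,l\geq0}p_{jl}(x,y)\,,\qquad|p_{jl}(x,y)|\leq ct^{-n}\,\theta_jq_j\,q_l\,G_R(y-x)\,.
$$
The function $p_{jl}$ is unchanged by convolution with $\varphi_{r_{j+1}}$ in $x$ and with $\varphi_{r_{l+1}}$ in $y$. For $|v|\leq R_t$, Lemma~\ref{lem:G} gives
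$$
|\delta_v^m\nabla^k\varphi_{r_{j+1}}|*G_R\leq c\,r_j^{-k}\Big(1\land\frac{|v|}{r_j}\Big)^mG_R\,.
$$
Here we use the mean value theorem if $|v|\leq r_j$, and otherwise we bound the $m+1$ translates separately. Next, comparing the terms that contain $\omega_j$ with integrals over $[r_{j+1},r_j]$, we get
\begin{align*}
\sum_jr_j^{-k}\Big(1\land\frac{|v|}{r_j}\Big)^m\theta_jq_j&\leq c\,\Phi_{k,m}^{\omega/(th)}(R_t,v)\,,\\
\sum_lr_l^{-k'}\Big(1\land\frac{|v'|}{r_l}\Big)^{m'}q_l&\leq c\,\Phi_{k',m'}^{\omega}(R_t,v')\,.
\end{align*}
For $m=m'=0$ these bounds and \eqref{e:test} show that the differentiated series converges uniformly. So the derivatives exist and are continuous in $(x,y)$. For general $m,m'$ we obtain the stated estimate, because $G_R\leq c\rr_t$. The estimate with $n+1$ in place of $n$ gives joint continuity. The other assertions are contained in Propositions~\ref{prop:semi} and~\ref{prop:p}.
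\qed

\noindent{\it Proof of Theorem~\ref{thm:1}.}
We first check (D) with $\ell=1$ and $\omega(r)=cr^\beta$. Only the term $b_r$ in the norm needs attention. Under (P3) it vanishes, and under (Q1) and (Q2) the required bounds are \eqref{e:canc}. In the other two cases we sum the inequality $\int_{\rho\leq|z|<2\rho}|z|\nu(|z|)dz\leq2\rho h(\rho)$ over $\rho=2^ir$. Under (P1) this gives $\int_{r\leq|z|<1}|z|\nu(|z|)dz\leq crh(r)$. Under (P2) it gives $\int_{|z|<r}|z|\nu(|z|)dz\leq crh(r)$, and there $b_r(x)=\int_{|z|<r}z\kappa(x,z)J(z)dz$.

So (D) holds, and $p=p^\kappa$ because the two semigroups have the same generator. For $r\leq R_t$ we have $1/(th(r))\leq c(r/R_t)^{\lah}$. With $\lambda=|v|/R_t\leq1$ it follows that
$$
\Phi_{k,m}^{\omega/(th)}(R_t,v)\leq cR_t^{-k}\Big(\lambda^m+\int_0^1\Big(1\land\frac\lambda s\Big)^ms^{\gamma-1}ds\Big).
$$
This is at most $cR_t^{-k}$ for $m=0$, and at most $cR_t^{-k}\Lambda_\gamma(\lambda)$ for $m=1$. Likewise $\Phi^\omega_{0,1}(R_t,v)\leq c\lambda^\beta$. Theorem~\ref{thm:2} now gives the first estimate, and the other two for increments of length at most $R_t$. For longer increments we use the triangle inequality.
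\qed

\section{Optimality}

In this section $J(z)=\nu(|z|)$, $b=0$ and $\kappa$ is even in $z$, so the norm of $E$ reduces to the supremum norm. Let $\LL_0$ be the operator with $\kappa\equiv1$, let $T_s$ be its semigroup, and let $\Psi(\xi)=\int(1-\cos\langle\xi,z\rangle)\nu(|z|)dz$.

\medskip
\noindent{\it Proof of Theorem~\ref{thm:3}.}
Let $\kappa(x,z)=1/A(x)$, where
$$
A=A_0+\sum_{l\geq1}A_l\,,\qquad A_l(x)=2^{-l\beta}\cos(2^lx_1+\pi/4)\,,
$$
and the constant $A_0$ is so large that $A\geq1$. The function $A$ lies in the H{\"o}lder--Zygmund space $B^\beta_{\infty,\infty}$, which is stable under composition with smooth functions \cite[Section~2.8]{BCD}. Hence $|\delta_v^\ell(1/A)|\leq c|v|^\beta$ for $\ell=\lfloor\beta\rfloor+1$, and (D) holds. The set $\{\partial_tp\neq0\}$ is open. It is non-empty, since otherwise $P_t$ would be the identity. On this set $p>0$, since a zero of $p$ is a minimum in $t$.

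\emph{Step 1: two identities.} If $u=p(t,\cdot,y)$, then
\begin{equation}\label{e:idx}
\LL_0u=Af\,,\qquad f:=\partial_tp(t,\cdot,y)\,.
\end{equation}
Next, let $g_1,g_2\in C_c^\infty$. For $s>0$ the functions $P_sg_i$ and $\LL_0P_sg_i=A\,\partial_sP_sg_i$ are bounded and integrable. By Plancherel's theorem, $\int A\,P_sg_1\,P_{t-s}g_2$ has zero derivative in $s\in(0,t)$. It is continuous on $[0,t]$ by Lemma~\ref{lem:lyap} and dominated convergence. Therefore $A(x)p(t,x,y)=A(y)p(t,y,x)$ for all $x,y$. So if $u=p(t,x,\cdot)$, then
\begin{equation}\label{e:idy}
u=Af\,,\qquad f:=p(t,\cdot,x)/A(x)\,.
\end{equation}
In both cases $f\in C_0$, and $f\neq0$ at the centre of $U$. By \eqref{e:modx}, $\|\delta_v^{m_0}f\|_\infty=o(|v|^\beta)$ for a fixed $m_0>2+\beta$.

\emph{Step 2: asymptotics of the blocks.} Take $R=1$. Suppose that $H_j$ has spectrum in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$ and $|H_j|\leq cG_{r_j}$. We claim that, uniformly on $\Rd$,
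\begin{equation}\label{e:claim}
H_j*(Af)=f\cdot(H_j*A)+o(2^{-j\beta})\,,\qquad j\to\infty\,.
\end{equation}
Let $f_j=V^{m_0}_{16r_j}f$. By \eqref{e:V}, $\|f-f_j\|_\infty=o(2^{-j\beta})$, and $f_j$ has spectrum in $\{|\xi|\leq2^{j-3}\}$. Hence only the terms $A_l$ with $|l-j|\leq1$ contribute to $H_j*(Af_j)$ and to $H_j*A$. For these $l$,
$$
|H_j*(A_lf_j)(x')-f(x')\,H_j*A_l(x')|\leq c2^{-j\beta}\int_{\Rd}G_{r_j}(v)|f_j(x'-v)-f(x')|dv\,.
$$
The integral tends to zero uniformly in $x'$, by Lemma~\ref{lem:G}(a),(b) and the uniform continuity of $f$. This proves \eqref{e:claim}.

Let $k\in\N_0$. In the case \eqref{e:idy} we take $H_j=2^{-jk}\partial_1^k\psi_{r_j}$. In the case \eqref{e:idx}, Lemma~\ref{lem:frozen} shows that for large $j$,
$$
\Delta_ju=-F_j*(Af)\,,\qquad F_j:=\int_0^\infty T_s\psi_{r_j}ds\,,\qquad|F_j|\leq ch_j^{-1}G_{r_j}\,,
$$
and we take $H_j=2^{-jk}h_j(\partial_1^k\varphi_{r_{j+1}})*F_j$. We have $\widehat F_j(\xi)=\widehat\psi(2^{-j}\xi)/\Psi(\xi)$. For $|\xi|=2^j$ the number $\Psi(\xi)$ is comparable to $h_j$, see \eqref{e:re}. Further, $\widehat\psi=1$ on the unit sphere, and $\widehat\psi=0$ on the spheres of radii $2^i$, $i\neq0$. In both cases \eqref{e:claim} therefore gives
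\begin{equation}\label{e:asym}
\partial_1^k\Delta_ju(x')=c_j\,2^{jk}\,\Gamma(2^{-j})\Big(f(x')\cos\big(2^jx_1'+\tfrac\pi4+\tfrac{k\pi}2\big)+o(1)\Big),
\end{equation}
where the numbers $c_j$ have one sign and are bounded away from zero and infinity.

\emph{Step 3: conclusion.} Choose $x'\in U$ such that $f(x')\neq0$ and $x_1'/(2\pi)$ is a dyadic rational. For large $j$ the cosine in \eqref{e:asym} is then a non-zero constant. Under the assumption of (b) we have $\sum_j2^{jk}\Gamma(2^{-j})=\infty$, so $|\partial_1^kS_ju(x')|\to\infty$. This is impossible for a bounded function which belongs to $W^{k,\infty}(U)$.

Suppose that (a) fails for some $m$. The function $\Gamma$ is increasing and $\Gamma(\lambda r)\leq\lambda^{2+\beta}\Gamma(r)$ for $\lambda\geq1$. So \eqref{e:V} gives $\sup_U|u-V_r^mu|=o(\Gamma(r))$. Since $\psi$ decays rapidly,
$$
\Delta_ju(x')=\Delta_j(u-V^m_{16r_j}u)(x')=o(\Gamma(2^{-j}))\,.
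$$
This contradicts \eqref{e:asym} with $k=0$.
\qed

\noindent{\it Proof of Theorem~\ref{thm:4}.}
We construct a coefficient with an explicit invariant density that is large at the origin. We may assume that $\omega(1)\leq1$. Let $\omega_j=\omega(2^{-j})$. Let $\widetilde\LL_j$ be the operator with $b=0$ and $\fK=\ind_{|z|<2^{-j}}$, and let $-\widetilde\Psi$ be the multiplier of $\widetilde\LL_0$.

The ratio $\widetilde\Psi/\Psi$ is smooth and radial on $\Rd\setminus\{0\}$. It is not constant, since it tends to $0$ at the origin and to $1$ at infinity. Hence there is a real radial $g\in C_c^\infty(\Rd\setminus\{0\})$ with $\int g=0$ and $\int g\widetilde\Psi/\Psi=(2\pi)^d$. Let $\Theta$ and $\widetilde\Theta$ be the inverse Fourier transforms of $g\widetilde\Psi/\Psi$ and $g$. They are real radial Schwartz functions, and by scaling,
\begin{equation}\label{e:Theta}
\Theta(0)=1\,,\qquad\widetilde\Theta(0)=0\,,\qquad\LL_0\big[\Theta(2^j\cdot)\big]=\widetilde\LL_j\big[\widetilde\Theta(2^j\cdot)\big]\,.
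\end{equation}
For $\eps\in(0,1)$ let $C_{-1}=1$, $C_j=\prod_{l=0}^{j\land M}(1+\eps\omega_l)$ and $D_j=C_j-C_{j-1}$. Define
$$
\varrho(x)=1+\sum_{j=0}^MD_j\Theta(2^jx)\,,\qquad\kappa^{(M)}(x,z)=1-\frac1{\varrho(x)}\sum_{j=0}^MD_j\widetilde\Theta(2^jx)\ind_{|z|<2^{-j}}\,.
$$

Given $x\neq0$, let $i\geq0$ be the least integer with $2^i|x|\geq1$. The monotonicity assumptions on $\omega$ give $D_j\leq\eps\omega_iC_{i-1}2^{|j-i|}$. Since $\Theta$ and $\widetilde\Theta$ are even Schwartz functions, each of the numbers
$$
|\Theta(2^jx)-\ind_{j<i}|\,,\quad|\widetilde\Theta(2^jx)|\,,\quad2^{j-i}|(\nabla\Theta)(2^jx)|\,,\quad2^{j-i}|(\nabla\widetilde\Theta)(2^jx)|
$$
is at most $c4^{-|j-i|}$. Thus $|\varrho(x)-C_{i-1}|+2^{-i}|\nabla\varrho(x)|\leq c\eps\omega_iC_{i-1}$. The same bound holds for the sum in $\kappa^{(M)}$ and for $2^{-i}$ times its gradient. For small $\eps$, independent of $M$, we conclude that
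$$
\tfrac12\leq\varrho(x)\leq2(1+\eps)^i\leq c(1+|x|^{-1/2})\,,
$$
$$
|\kappa^{(M)}(x,z)-1|\leq c\eps\,\omega(|x|\land1)\,,\qquad|\nabla_x\kappa^{(M)}(x,z)|\leq c\eps\,\frac{\omega(|x|\land1)}{|x|\land1}\,.
$$
To bound $|\kappa^{(M)}(x,z)-\kappa^{(M)}(x',z)|$ we use the first of the last two inequalities if $|x|\land1\leq2|x-x'|$, and the second otherwise. For small $\eps$ this gives the stated bounds on $\kappa^{(M)}$. The sums are finite, so each $\kappa^{(M)}$ is Lipschitz in $x$ and satisfies (P3).

Let $\LL$ and $p$ correspond to $\kappa^{(M)}$. Let $u$ be smooth, with all derivatives bounded and integrable. By \eqref{e:Theta} and the symmetry of $\LL_0$ and $\widetilde\LL_j$,
$$
\int\varrho\,\LL u=\int\LL_0u+\sum_{j=0}^MD_j\int\Big(\Theta(2^jx)\LL_0u(x)-\widetilde\Theta(2^jx)\widetilde\LL_ju(x)\Big)dx=0\,.
$$
We apply this to $u=\Delta_lp(t,\cdot,y)$ and sum over $l$. By Proposition~\ref{prop:p} and \eqref{e:bern} the series converges in $L^1$, so $\int\varrho(x)\partial_tp(t,x,y)dx=0$. Hence for $f\in C_c^\infty$ the integral $\int\varrho P_tf$ does not depend on $t>0$. Letting $t\to0$ and using Lemma~\ref{lem:lyap} for domination, we see that it equals $\int\varrho f$. By continuity, $\int\varrho(x)p(t,x,y)dx=\varrho(y)$ for every $y$. For $y=0$ this yields
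$$
C_M=\varrho(0)\leq c\,\sup_x\frac{p(t,x,0)}{\rr_t(x)}\int_{\Rd}(1+|x|^{-1/2})\rr_t(x)dx\,.
$$
The integral is finite and independent of $M$, while $C_M\to\infty$ because $\sum_j\omega_j=\infty$.
\qed

\small
\begin{thebibliography}{99}

\bibitem{BK} J.~Bae and M.~Kassmann. Schauder estimates in generalized H{\"o}lder spaces. arXiv:1505.05498.

\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. {\em Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{Bass} R.~F.~Bass. Regularity results for stable-like operators. {\em J. Funct. Anal.}, 257:2693--2722, 2009.

\bibitem{Bau} P.~Bauman. Equivalence of the Green's functions for diffusion operators in $\R^n$: a counterexample. {\em Proc. Amer. Math. Soc.}, 91:64--68, 1984.

\bibitem{CHZ} Z.-Q.~Chen, Z.~Hao and X.~Zhang. H{\"o}lder regularity and gradient estimates for SDEs driven by cylindrical $\alpha$-stable processes. {\em Electron. J. Probab.}, 25, 2020.

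\bibitem{CZ} Z.-Q.~Chen and X.~Zhang. Heat kernels and analyticity of non-symmetric jump diffusion semigroups. {\em Probab. Theory Related Fields}, 165:267--312, 2016.

\bibitem{CZD} Z.-Q.~Chen and X.~Zhang. Heat kernels for time-dependent non-symmetric mixed L{\'e}vy-type operators. arXiv:2010.03687.

\bibitem{DEK} H.~Dong, L.~Escauriaza and S.~Kim. On $C^{1/2,1}$, $C^{1,2}$, and $C^{0,0}$ estimates for linear parabolic operators. arXiv:1912.08762.

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. {\em Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger. {\em Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{GS} T.~Grzywny and K.~Szczypkowski. Heat kernels of non-symmetric L{\'e}vy-type operators. {\em J. Differential Equations}, 267:6004--6064, 2019. arXiv:1804.01313.

\bibitem{HWW} Z.~Hao, Z.~Wang and M.~Wu. Schauder's estimates for nonlocal equations with singular L{\'e}vy measures. arXiv:2002.09887.

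\bibitem{KSV} P.~Kim, R.~Song and Z.~Vondra\v{c}ek. Heat kernels of non-symmetric jump processes: beyond the stable case. arXiv:1606.02005.

\bibitem{LZ} C.~Ling and G.~Zhao. Nonlocal elliptic equation in H{\"o}lder space and the martingale problem. arXiv:1907.00588.

\bibitem{LSX} W.~Liu, R.~Song and L.~Xie. Gradient estimates for the fundamental solution of L{\'e}vy type operator. {\em Adv. Nonlinear Anal.}, 9:1453--1462, 2020.

\bibitem{MS} J.~Minecki and K.~Szczypkowski. Non-symmetric L{\'e}vy-type operators. arXiv:2112.13101.

\bibitem{S1} K.~Szczypkowski. Fundamental solution for super-critical non-symmetric L{\'e}vy-type operators. arXiv:1807.04257.

\bibitem{S2} K.~Szczypkowski. Regularity of fundamental solutions for L{\'e}vy-type operators. {\em Bull. Polish Acad. Sci. Math.}, 71:169--191, 2023. arXiv:2003.09884.

\bibitem{Xu} F.~Xu. On the Cauchy problem for integro-differential equations with space-dependent operators in generalized H{\"o}lder classes. arXiv:1810.00677.

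\end{thebibliography}

\end{document}
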